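\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.4cm,right=3.4cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Pca}{\mathcal{P}}
\newcommand{\Qca}{\mathcal{Q}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\In}{\operatorname{i}}
\newcommand{\Out}{\operatorname{o}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\Red}{\operatorname{red}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\Hsf}{\mathsf{H}}
\newcommand{\La}{\mathtt{a}}
\newcommand{\Lb}{\mathtt{b}}
\newcommand{\Lc}{\mathtt{c}}

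\title{Hopf algebras from PROs by horizontal splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Bultel and Giraudo attach a bialgebra to any free PRO, and a
    sub-bialgebra of it to any stiff congruence. We give a short and
    self-contained proof of both results. It rests on one observation,
    drawn from the universal property: the map sending an element of a
    free PRO to the set of its horizontal splittings is a derivation for
    the horizontal composition and a morphism for the vertical one. No
    planar geometry is needed, and the case of stiff congruences reduces
    to expanding a product of sums. All these bialgebras have an
    antipode, whether or not the congruence respects a grading.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
PROs, which go back to Mac Lane \cite{McL65}, describe operators having
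several inputs and several outputs. Two such operators can be placed side
by side or one above the other. In the view of Joni and Rota \cite{JR79},
a combinatorial bialgebra records how objects are assembled and taken
apart. A PRO offers a candidate for each task: the horizontal composition
$*$ assembles, and the factorizations for the vertical composition $\circ$
take apart.
\smallskip

The main result of Bultel and Giraudo \cite{BG16} (see also \cite{Gir17})
says that this works for a large class of PROs. It has two parts. First,
the reduced elements of a free PRO $\Pca$, whose generators have positive
arities, index a basis of a bialgebra $\Hsf(\Pca)$
\cite[Theorem~2.3]{BG16}. Second, the sums over the classes of a
{\em stiff congruence} span a sub-bialgebra \cite[Theorem~2.13]{BG16}.
This extends a construction of van der Laan for operads \cite{Vdl04}. The
proof passes through six lemmas and two propositions. The central one
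\cite[Lemma~1.1]{BG16} is a lifting property: a vertical factorization of
$x * y$ comes from a unique pair of vertical factorizations of $x$ and
$y$. It is justified by intersecting regions in a planar drawing, and the
freeness of the monoid $(\Pca, *)$ is taken as evident. Much of the
remaining work consists in following the wires that are erased when an
element is reduced.
\smallskip

The step from the lifting property to a bialgebra is now a piece of
general theory, due to G\'alvez-Carrillo, Kock, and Tonks
\cite[Section~9]{GKT18} and, for strict monoidal categories, to Kr\"ahmer
and Rotheray \cite[Theorem~1]{KR18}. In these works the lifting property
is a hypothesis. G\'alvez-Carrillo, Kaufmann, and Tonks \cite{GKT20}
derive it from the axioms of a Feynman category, and obtain Hopf algebras
by identifying all identity morphisms. Unique horizontal factorization is
in turn taken as an axiom in \cite{KM22}. To reach the result of
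\cite{BG16} along these lines, one must still establish the two properties
of free PROs mentioned above, and then deal with congruences.
\smallskip

Our main contribution is a single short argument giving both properties.
Let $\Sp(x)$ be the set of the pairs $(l, r)$ such that $l * r = x$. We
show that $\Sp$ satisfies the Leibniz rule for $*$ and is multiplicative
for $\circ$. To do so, we never examine how a given element splits. We use
the universal property to produce {\em some} map obeying these two rules,
and the Leibniz rule then prevents this map from missing any splitting.
The first rule gives the freeness of $(\Pca, *)$, and the second one gives
the lifting property. A further saving comes from summing over {\em all}
the classes of a stiff congruence, reduced or not. Each sum is then a
product over the horizontal factors, in which a wire contributes $1$. This
one identity does the work of Lemmas~2.10 and~2.11 and Proposition~2.9 of
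\cite{BG16}, and makes the coproduct formula immediate.
\smallskip

Several ingredients are borrowed. Defining a derivation on a free object
through a morphism to an extension of that object is a classical device,
familiar from the free differential calculus \cite{Fox53}. Our Leibniz
rule is a set-theoretic form of the unital infinitesimal relation of Loday
and Ronco \cite{LR06}, and freeness is deduced from it by the argument of
Levi \cite{Lev44}. The final verification of the bialgebra axioms is the
usual one for incidence bialgebras \cite{GKT18,KR18,GKT20}, and the
antipode is given by the formula of Takeuchi \cite{Tak71}. All these
arguments are written out below, so that our proofs depend on no outside
result.
\smallskip

The text has three sections. Section~\ref{sec:splittings} establishes the
two rules. Section~\ref{sec:hopf} derives the two parts of the result of
Bultel and Giraudo (Theorems~\ref{thm:free} and~\ref{thm:stiff}), and then
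treats generators, antipodes, and gradings. Section~\ref{sec:examples}
contains two examples.
\medskip

{\it Notations.} The ground field is arbitrary. The unit of an algebra is
written $1$. Statements of \cite{BG16} are numbered as in its arXiv
version.

\section{Free PROs and their splittings} \label{sec:splittings}
After fixing the definitions, we prove here everything that we need to
know about free PROs.

\subsection{Background}

\subsubsection{PROs}
A {\em PRO} is a set $\Pca$ in which every element $x$ has an {\em input
arity} $\In(x) \in \mathbb{N}$ and an {\em output arity}
$\Out(x) \in \mathbb{N}$, together with two associative operations. The
{\em vertical composition} $x \circ y$ is defined when $\In(x) = \Out(y)$.
It has the output arity of $x$ and the input arity of $y$, and it admits
for each $p \geq 0$ a two-sided {\em unit} $\One_p$, both of whose arities
are $p$. The {\em horizontal composition} $x * y$ is always defined, adds
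the arities, and has $\One_0$ as neutral element. One requires
$\One_p * \One_q = \One_{p + q}$ and the {\em interchange law}
\begin{equation} \label{equ:interchange}
    (x \circ x') * (y \circ y') = (x * y) \circ (x' * y'),
\end{equation}
whenever the left side is defined. The element $\One_1$ is the {\em wire}.
Morphisms preserve arities, compositions, and units. A {\em congruence} is
an equivalence relation which respects the arities and is compatible with
both compositions.

\subsubsection{Free PROs}
Let $G$ be a set, possibly infinite, of generators with prescribed
arities. As in \cite{BG16}, {\em all these arities are positive}. From now
on, $\Pca$ is the {\em free PRO} on $G$, that is, the set of the
well-formed expressions in the generators and the units, modulo the axioms
above. The prographs of \cite{BG16} are the usual pictures of these
elements (see also \cite{JS91}). Any arity-preserving map from $G$ to a PRO
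extends uniquely to a morphism defined on $\Pca$.

\begin{Lemma} \label{lem:basic}
    In the free PRO $\Pca$,
    \begin{enumerate}
        \item[(i)] no element other than $\One_0$ has an arity equal
        to $0$;
        \item[(ii)] if $y \circ z$ is a unit, then so are $y$ and $z$;
        \item[(iii)] each set
        $\Fact(x) := \{(y, z) \in \Pca^2 : y \circ z = x\}$ is finite.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    The axioms do not change the multiset of the generators occurring in
    an expression. Call it the {\em content}. It is additive for both
    compositions and is empty exactly for the units, whence (ii).
    \smallskip

    By \eqref{equ:interchange}, we have
    $x * y = (x * \One_{\Out(y)}) \circ (\One_{\In(x)} * y)$, and the maps
    $x \mapsto \One_p * x * \One_q$ preserve $\circ$. By induction on
    expressions, any element other than a unit is therefore a vertical
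    composite of {\em layers} $\One_p * g * \One_q$ with $g \in G$. Layers
    have positive arities, whence (i). Choosing the layers one by one
    from the top, we see that only finitely many elements have a given
    content and a given output arity. If $y \circ z = x$, the contents of
    $y$ and $z$ are included in that of $x$, while $\Out(y) = \Out(x)$
    and $\Out(z) = \In(y)$. This gives (iii).
\end{proof}

\subsection{Splittings}

\subsubsection{The two rules}
A {\em splitting} of $x \in \Pca$ is a pair $(l, r) \in \Pca^2$ with
$l * r = x$, and $\Sp(x)$ is the set of the splittings of $x$. We call
$(\One_0, x)$ and $(x, \One_0)$ the {\em trivial} ones. Pairs are composed
componentwise: $(l, r) \circ (l', r') := (l \circ l', r \circ r')$, when
both components are defined. For $A, B \subseteq \Pca^2$, let $A \circ B$
be the set of all the defined composites of a member of $A$ with a member
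of $B$, and put
\begin{equation}
    A y := \{(l, r * y) : (l, r) \in A\}, \qquad
    x B := \{(x * l, r) : (l, r) \in B\}.
\end{equation}

\begin{Proposition} \label{prop:rules}
    For all $x, y \in \Pca$,
    \begin{equation} \label{equ:leibniz}
        \Sp(x * y) = \Sp(x)\, y \;\cup\; x \Sp(y),
    \end{equation}
    and, when $x \circ y$ is defined,
    \begin{equation} \label{equ:vertical}
        \Sp(x \circ y) = \Sp(x) \circ \Sp(y).
    \end{equation}
\end{Proposition}
\begin{proof}
    Let $\Qca$ be the set of the pairs $(x, A)$, where $x \in \Pca$ and
    $A$ is a subset of $\Sp(x)$ containing the trivial splittings. Give
    $(x, A)$ the arities of $x$, and set
    \begin{equation}
        (x, A) * (y, B) := (x * y,\; Ay \cup xB), \qquad
        (x, A) \circ (y, B) := (x \circ y,\; A \circ B).
    \end{equation}
    Both results lie in $\Qca$, the second one by
    \eqref{equ:interchange}.
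    \smallskip

    We claim that $\Qca$ is a PRO. Its operation $\circ$ is associative
    because that of $\Pca$ is. The two bracketings of
    $(x, A) * (y, B) * (z, C)$ give the same set
    $A(y * z) \cup xBz \cup (x * y)C$. The units are the $(\One_p, U_p)$,
    where $U_p := \{(\One_k, \One_{p - k}) : 0 \leq k \leq p\}$. Indeed,
    $U_{\Out(x)} \circ A = A = A \circ U_{\In(x)}$ and
    $U_p \One_q \cup \One_p U_q = U_{p + q}$, while $U_0 x$ and $x U_0$
    are contained in $A$. There remains the interchange law. For elements
    $(x, A)$, $(x', A')$, $(y, B)$, $(y', B')$ with $\In(x) = \Out(x')$
    and $\In(y) = \Out(y')$, it reads
    \begin{equation}
        (A \circ A')(y \circ y') \;\cup\; (x \circ x')(B \circ B')
        \;=\; (Ay \cup xB) \circ (A'y' \cup x'B').
    \end{equation}
    Expand the right side into four terms. By \eqref{equ:interchange},
    $(Ay) \circ (A'y')$ and $(xB) \circ (x'B')$ are the two terms on the
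    left. Suppose next that $(l, r) \in A$ and $(l', r') \in B'$ are such
    that $(l, r * y) \circ (x' * l', r')$ is defined. Then
    \begin{equation}
        \In(x) - \In(r) = \In(l) = \Out(x' * l') = \In(x) + \Out(l'),
    \end{equation}
    so that $r = l' = \One_0$ by Lemma~\ref{lem:basic}(i). The composite
    is thus $(x \circ x', y \circ y')$, which already belongs to the left
    side since $(x \circ x', \One_0) \in A \circ A'$. Hence
    $(Ay) \circ (x'B')$ adds nothing. Neither does $(xB) \circ (A'y')$,
    by left-right symmetry. The claim follows.
    \smallskip

    Since $\Pca$ is free, there is a morphism $\Pca \to \Qca$ sending
    each $g \in G$ to $(g, \Sp(g))$. Its first component is an
    endomorphism of $\Pca$ fixing $G$, hence the identity. The morphism
    is therefore of the form $x \mapsto (x, D(x))$, where
    $D(x) \subseteq \Sp(x)$ and $D$ obeys the two rules. Finally, if
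    $l * r = x$, then $(l, \One_0) \in D(l)$ gives
    $(l, r) \in D(l)\, r \subseteq D(x)$. Thus $D = \Sp$.
\end{proof}

\subsubsection{Indecomposable and reduced elements}
We call $x$ {\em indecomposable} when $x \ne \One_0$ and all the
splittings of $x$ are trivial. By Lemma~\ref{lem:basic}(i), this is the
case for the wire.

\begin{Lemma} \label{lem:monoid}
    A splitting $(l, r)$ of a given element is determined by $\In(l)$,
    and also by $\Out(l)$. Moreover, $(\Pca, *)$ is the free monoid on
    the indecomposable elements.
\end{Lemma}
\begin{proof}
    Let $l * r = x * y$. By \eqref{equ:leibniz}, up to exchanging
    $(l, r)$ and $(x, y)$, there is $u$ such that $x = l * u$ and
    $r = u * y$. If $l$ and $x$ have the same input arity or the same
    output arity, then $u = \One_0$ by Lemma~\ref{lem:basic}(i). If $l$
    and $x$ are indecomposable, then $u = \One_0$ as well. In each case
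    $(l, r) = (x, y)$. This proves the first assertion and, by induction
    on the output arity, the uniqueness of a factorization into
    indecomposable elements. Existence follows by the same induction,
    because both members of a nontrivial splitting have smaller output
    arity.
\end{proof}

Thus each $x \in \Pca$ is a word $x_1 * \dots * x_\ell$ in indecomposable
elements, its {\em factors}. This is the maximal decomposition of
\cite{BG16}. Let $\Red$ be the endomorphism of the monoid $(\Pca, *)$
which erases the letter $\One_1$. The elements of $\Red(\Pca)$, which are
the words avoiding this letter, are called {\em reduced}.

\section{From splittings to Hopf algebras} \label{sec:hopf}
We now recall the construction of \cite{BG16} and prove its two parts.

\subsection{The bialgebra of a free PRO}
Let $\Hsf(\Pca)$ be the vector space with basis the $\Sbf_x$, $x$ reduced.
For reduced $x$ and $y$, its product and coproduct are given by
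\begin{equation}
    \Sbf_x \Sbf_y := \Sbf_{x * y}, \qquad
    \Delta(\Sbf_x) := \sum_{z \circ t = x}
    \Sbf_{\Red(z)} \otimes \Sbf_{\Red(t)}.
\end{equation}
The sum is finite by Lemma~\ref{lem:basic}(iii). As an algebra,
$\Hsf(\Pca)$ is the algebra of the free monoid $\Red(\Pca)$, so the
coefficient of $\Sbf_{\One_0} = 1$ defines an algebra morphism
$\varepsilon$ to the ground field.
\smallskip

We extend the notation by putting $\Sbf_x := \Sbf_{\Red(x)}$ for {\em all}
$x \in \Pca$. Then $\Sbf_x \Sbf_y = \Sbf_{x * y}$ always holds, and
$\varepsilon(\Sbf_x)$ equals $1$ if $x$ is a unit and $0$ otherwise.

\begin{Theorem} \label{thm:free}
    For any free PRO $\Pca$, the space $\Hsf(\Pca)$ is a bialgebra with
    counit $\varepsilon$. For all $x \in \Pca$, reduced or not,
    \begin{equation} \label{equ:coproduct}
        \Delta(\Sbf_x) = \sum_{y \circ z = x} \Sbf_y \otimes \Sbf_z.
    \end{equation}
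\end{Theorem}
\begin{proof}
    Let $F(x)$ be the right side of \eqref{equ:coproduct}. The
    interchange law provides a map
    \begin{equation}
        \Fact(x) \times \Fact(y) \to \Fact(x * y), \qquad
        \bigl((x_1, x_2), (y_1, y_2)\bigr)
        \mapsto (x_1 * y_1,\, x_2 * y_2).
    \end{equation}
    A preimage of $(z, t)$ amounts to splittings $(x_1, y_1)$ of $z$ and
    $(x_2, y_2)$ of $t$ whose composite is $(x, y)$. One exists by
    \eqref{equ:vertical}, since $(x, y) \in \Sp(z \circ t)$. It is unique
    by Lemma~\ref{lem:monoid}, since $\Out(x_1) = \Out(x)$ and
    $\In(x_2) = \In(x)$. Hence $F(x * y) = F(x) F(y)$. Also
    $F(\One_p) = 1 \otimes 1$ by Lemma~\ref{lem:basic}(ii). Therefore
    $F(x) = F(\Red(x)) = \Delta(\Sbf_x)$, and $\Delta$ is a morphism of
    algebras.
    \smallskip

    By \eqref{equ:coproduct}, both iterated coproducts of $\Sbf_x$ equal
    $\sum_{u \circ v \circ w = x} \Sbf_u \otimes \Sbf_v \otimes \Sbf_w$.
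    The counit axioms hold because $(\One_{\Out(x)}, x)$ is the only
    member of $\Fact(x)$ beginning with a unit, and $(x, \One_{\In(x)})$
    is the only one ending with a unit.
\end{proof}

\subsection{The bialgebra of a stiff PRO}
Let $\equiv$ be a congruence of $\Pca$, and write $[x]$ for the class of
$x$. Following \cite{BG16}, we call $\equiv$ and the quotient
$\Pca/_\equiv$ {\em stiff} when
\begin{enumerate}
    \item[(C1)] reduced elements have finite classes;
    \item[(C2)] an element equivalent to a reduced one is reduced;
    \item[(C3)] equivalent elements have equally many factors, and their
    $k$-th factors are equivalent for each $k$.
\end{enumerate}

\begin{Theorem} \label{thm:stiff}
    Let $\equiv$ be a stiff congruence of a free PRO $\Pca$. For all
    $x \in \Pca$, the sum $\Tbf_{[x]} := \sum_{x' \in [x]} \Sbf_{x'}$ is
    finite and equals $\Tbf_{[\Red(x)]}$. Moreover,
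    \begin{equation} \label{equ:stiff}
        \Tbf_{[x]} \Tbf_{[y]} = \Tbf_{[x * y]}, \qquad
        \Delta\left(\Tbf_{[x]}\right) =
        \sum_{\substack{[y], [z] \in \Pca/_\equiv \\
            {[y]} \circ [z] = [x]}}
        \Tbf_{[y]} \otimes \Tbf_{[z]}.
    \end{equation}
    In particular, the $\Tbf_{[x]}$ indexed by the classes of reduced
    elements form a basis of a sub-bialgebra $\Hsf(\Pca/_\equiv)$ of
    $\Hsf(\Pca)$.
\end{Theorem}
\begin{proof}
    The wire is alone in its class: another member would be
    indecomposable by (C3), hence reduced, contradicting (C2). The other
    indecomposable elements have finite classes by (C1). Now let
    $x_1, \dots, x_\ell$ be the factors of $x$. The horizontal composition
    \begin{equation} \label{equ:classes}
        [x_1] \times \dots \times [x_\ell] \to [x]
    \end{equation}
    is surjective by (C3) and injective by Lemma~\ref{lem:monoid}. So
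    $[x]$ is finite, and
    \begin{equation} \label{equ:product}
        \Tbf_{[x]} = \Tbf_{[x_1]} \cdots \Tbf_{[x_\ell]},
        \qquad \text{with } \Tbf_{[\One_1]} = 1.
    \end{equation}
    This gives $\Tbf_{[\One_0]} = 1$, $\Tbf_{[x]} = \Tbf_{[\Red(x)]}$,
    and the product formula. For the coproduct formula, sum
    \eqref{equ:coproduct} over $[x]$ and note that the condition
    $y \circ z \in [x]$ depends only on $[y]$ and $[z]$. Lastly, the
    $\Tbf_{[x]}$ indexed by distinct classes of reduced elements have
    disjoint supports, so they are linearly independent.
\end{proof}

In \cite[Proposition~2.12]{BG16}, the terms of the coproduct are indexed
by the sets $\{\Red(y') : y' \in [y]\}$. By \eqref{equ:classes} and
$[\One_1] = \{\One_1\}$, such a set is $[\Red(y)]$, so that formula agrees
with \eqref{equ:stiff}.

\subsection{Further properties}
Here $\equiv$ is any stiff congruence. Taking it to be the equality gives
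the corresponding statements for $\Hsf(\Pca)$.

\subsubsection{Generators}
By (C3), the classes of reduced elements correspond bijectively to the
words whose letters are classes of reduced indecomposable elements. By
\eqref{equ:product}, the $\Tbf_{[x]}$ indexed by these letters generate
the algebra $\Hsf(\Pca/_\equiv)$ freely.

\subsubsection{Antipode}
In \cite{BG16}, the antipode is obtained from a grading compatible with
the congruence. This assumption can be dropped.

\begin{Proposition} \label{prop:antipode}
    The bialgebra $\Hsf(\Pca)$ is a Hopf algebra and, for any stiff
    congruence $\equiv$, $\Hsf(\Pca/_\equiv)$ is a Hopf subalgebra of it.
\end{Proposition}
\begin{proof}
    Let $e : h \mapsto \varepsilon(h) 1$ be the unit of the convolution
    product $\star$ on the linear endomorphisms of $\Hsf(\Pca)$, and let
    $\pi := \mathrm{id} - e$. By \eqref{equ:coproduct}, for $k \geq 1$,
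    \begin{equation}
        \pi^{\star k}(\Sbf_x) =
        \sum_{\substack{x_1 \circ \dots \circ x_k = x \\
            \text{no } x_j \text{ is a unit}}}
        \Sbf_{x_1} \cdots \Sbf_{x_k}.
    \end{equation}
    This vanishes once $k$ exceeds the size of the content of $x$. Hence
    $\nu := \sum_{k \geq 0} (-1)^k \pi^{\star k}$ is well defined, and it
    is the convolution inverse of $\mathrm{id} = e + \pi$. Each
    $\pi^{\star k}$ preserves every sub-bialgebra, and so does $\nu$.
\end{proof}

\subsubsection{Gradings}
A {\em grading} in the sense of \cite{BG16} is a monoid morphism
$\omega : \Red(\Pca) \to (\mathbb{N}, +)$ with finite fibers, such that
$\omega^{-1}(0) = \{\One_0\}$ and
$\omega(y \circ z) = \omega(\Red(y)) + \omega(\Red(z))$ whenever
$y \circ z$ is reduced. For $x$ reduced, give $\Sbf_x$ the degree
$\omega(x)$. These conditions then say that $\Hsf(\Pca)$ is graded,
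connected, and finite-dimensional in each degree, that is, a
{\em combinatorial Hopf algebra}. If $\omega$ is constant on the classes
of reduced elements, the $\Tbf_{[x]}$ are homogeneous, and
$\Hsf(\Pca/_\equiv)$ is a combinatorial Hopf algebra too.

\section{Examples of stiff congruences} \label{sec:examples}
The first example, taken from \cite{BG16}, shows the use of nonreduced
classes. The second one shows that Proposition~\ref{prop:antipode} covers
congruences which respect no grading.

\subsection{Deformed noncommutative Fa\`a di Bruno algebras}
Let $\gamma \geq 0$ and let $G$ consist of one generator with $\gamma + 1$
inputs and one output. The elements of $\Pca$ are the forests of planar
$(\gamma + 1)$-ary trees, and the factors of a forest are its trees.
Declare two forests equivalent when they have the same sequence of tree
sizes, the size being the number of internal nodes. A tree of size $k$ has
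$k\gamma + 1$ leaves, so this is a congruence, and (C1), (C2), and (C3)
hold by definition. Let $\Tbf_n$ be the sum attached to the trees of size
$n$; the wire gives $\Tbf_0 = 1$. Then \eqref{equ:stiff} reads
\begin{equation}
    \Delta(\Tbf_n) = \sum_{k = 0}^n \;
    \sum_{n_0 + \dots + n_{k\gamma} = n - k}
    \Tbf_k \otimes \Tbf_{n_0} \cdots \Tbf_{n_{k\gamma}},
\end{equation}
where the $n_j$ are nonnegative. This is the coproduct of the deformation
with parameter $\gamma$ introduced by Foissy \cite{Foi08}, as found in
\cite[Theorem~3.1]{BG16}.

\subsection{A congruence respecting no grading}
Let $G := \{\La, \Lb, \Lc\}$, all arities being $1$. The elements of
$\Pca$ are the finite sequences of words over $G$, and $\circ$ is the
componentwise concatenation. Let $\equiv$ be generated by
$\La\Lb \equiv \La\Lc\Lb$. In a word, the occurrences of these two
patterns are pairwise disjoint, and replacing one pattern by the other
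neither creates nor destroys any other occurrence. The classes are
therefore finite. Since $\equiv$ acts on each word separately and fixes
the empty word, it is stiff. A grading constant on its classes would
satisfy $\omega(\Lc) = 0$, which is forbidden. Nevertheless
$\Hsf(\Pca/_\equiv)$ is a Hopf algebra, in which, for example,
\begin{equation}
    \nu\left(\Tbf_{[\La\Lb]}\right) =
    - \Tbf_{[\La\Lb]}
    + \Tbf_{[\La]} \Tbf_{[\Lb]}
    + \Tbf_{[\La]} \Tbf_{[\Lc\Lb]}
    + \Tbf_{[\La\Lc]} \Tbf_{[\Lb]}
    - \Tbf_{[\La]} \Tbf_{[\Lc]} \Tbf_{[\Lb]}.
\end{equation}

\section*{Concluding remarks and perspectives}
The positivity of the arities cannot be removed from
Proposition~\ref{prop:rules}. If a generator $u$ has no input and one
output, and a generator $v$ has one input and no output, the interchange
law gives $u * v = u \circ v = v * u$. Then $(v, u)$ is a splitting of
$u * v$, which \eqref{equ:leibniz} would forbid.
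\medskip

The freeness of $\Pca$ enters Theorem~\ref{thm:free} only through
Lemma~\ref{lem:basic} and Proposition~\ref{prop:rules}. The same proof
thus yields a bialgebra for any PRO satisfying the conclusions of these
two statements. One may therefore look for further examples by testing
these conditions directly on a PRO of combinatorial objects, without
knowing a presentation of it.

\end{document}
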